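# Dynamic Self-Index in δ-Optimal Space with Optimal Locate Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic self-index keeps a text of length $n$ in compressed form, reports the $\mathsf{occ}$ positions of a length-$m$ pattern, and supports edits. Nishimoto and Tabei recently gave the first such index in $\delta$-optimal space, where $\delta$ is the substring complexity. It has locate time $O(m+\log m\log^2 n+\mathsf{occ}\log n/\log\log n)$ and inserts or deletes $m'$ letters in $O(m'\log^2 n+\log^3 n)$ time. We keep the expected space and reduce the expected locate time to $O(m+(\mathsf{occ}+1)\log n/\log\log n)$, and further for frequent patterns. For any fixed $\varepsilon>0$, our index inserts $m'$ letters in $O(m'\log^\varepsilon n+\log^{1+\varepsilon}n)$ expected amortized time. It deletes, moves or copies a substring of any length in $O(\log^{1+\varepsilon}n)$ expected amortized time. We also prove cell-probe lower bounds that hold for any amount of space. With polylogarithmic-time moves, our locate time is optimal for $1\le\mathsf{occ}\le n^{1-\Omega(1)}$. With this locate time, a move requires $\log^{1+\Omega(1)}n$ time.

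## 1 Introduction

Genome collections, revision histories and web archives are long, highly repetitive, and frequently edited. A *self-index* replaces such a text $T$ by a compressed structure that can still extract substrings and answer *locate* queries, which ask for all positions of a pattern. Three costs matter: the space, the locate time, and the time to apply an edit.

The benchmark for space is $O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words, which is tight in terms of $n$, the alphabet size $\sigma$, and $\delta$ [16]. Static indexes reach this space with locate time $O(m+(\mathsf{occ}+1)\log^\varepsilon n)$ [15]; see also [18].

Dynamic indexes were first developed in uncompressed space. The time per edit fell from $O(\log^3 n)$ [26] to $O(\log^2 n\log\log n\log^* n)$ [1] and then to $O(\log^2 n)$ [13]. Some of these indexes find occurrences in $O(m+\mathsf{occ})$ time, but such a bound cannot include computing their integer positions (see Theorem 2). In compressed space, the signature-encoding index [21] and the dynamic r-index [22] are not $\delta$-optimal. The closest work is the dynamic RR-index of Nishimoto and Tabei [23], which is $\delta$-optimal and has the time bounds quoted in the abstract. Appendix A compares these results.

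**Our contributions.** We improve both time bounds of [23] and add moves (cut-and-paste) and copies (copy-and-paste).

**Theorem 1.** *Fix $\varepsilon>0$. There is a Las Vegas self-index that occupies $O(\delta\log(2+\frac{n\log\sigma}{\delta\log n}))$ words in expectation, is built in $O(n\log^\varepsilon n)$ expected time, and supports:*

1. *locate, with the positions in increasing order, in expected time*
$$O\Big(m+(\mathsf{occ}+1)\Big(1+\frac{\log(2n/(\mathsf{occ}+1))}{\log\log n}\Big)\Big);$$
2. *extraction of $\ell$ consecutive letters in $O(\ell+\log n)$ expected time;*
3. *insertion of $m'$ letters in $O(m'\log^\varepsilon n+\log^{1+\varepsilon}n)$ expected amortized time;*
4. *deletion, move or copy of a substring of any length in $O(\log^{1+\varepsilon}n)$ expected amortized time.*

The amortization includes the construction. To our knowledge, no earlier fully dynamic index with comparable query time takes $o(\log^2 n)$ time per edit, even in uncompressed space.

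**Theorem 2.** *Fix $\gamma>0$ and let $1\le z\le n^{1-\gamma}$. Consider a zero-error cell-probe structure of any size, with $\Theta(\log n)$-bit cells and addresses, for texts of length $n$ over an alphabet of size $n$. Suppose that a move takes expected amortized time $t_u$, and that locating a letter with $z$ occurrences takes expected time at most $z\tau$. Then, for every integer $\beta$ with $4\le\beta\le n^{\gamma/4}$,*
$$\tau+t_u/\beta=\Omega(\log n/\log\beta).$$
*In particular, $t_u=\log^{O(1)}n$ forces $\tau=\Omega(\log n/\log\log n)$, and $\tau=O(\log n/\log\log n)$ forces $t_u=\log^{1+\Omega(1)}n$.*

Reading the pattern takes $\Omega(m)$ time, so both terms of our locate bound are necessary in this range. The update exponent $1+\varepsilon$ cannot be lowered to $1+o(1)$.

The index rests on three ideas.

- We replace the grammar by levels of *anchors* that carry their surrounding text. A pattern then needs at most two range queries, on a single level.
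- The text around an anchor is described by $O(1)$ objects of the level below. It can therefore be placed in lexicographic order in $O((\log\log n)^2)$ time.
- Level $k$ serves only patterns of length $\Theta(32^k)$, so its range structure may spend that long on a query. In exchange it is updated in about $(\log n)/k$ time, and the sum over all levels is harmonic.

Several ingredients are known. Anchors chosen by local minima, and the ordering of periodic regions by their ends, come from synchronizing sets [14, 17]. The space analysis follows [16]. The reduction to range reporting appears in [1, 21], and our shortcuts adapt the ancestor caching of [23]. The range structure combines compact range trees [7] with periodic rebuilding [6, 20]. Theorem 2 extends the information-transfer argument of Pătraşcu and Demaine [24] to queries with many outputs.

Some questions remain open. Our bounds are randomized, updates are amortized, and an inserted letter costs $\log^\varepsilon n$ rather than $O(1)$. Theorem 2 does not cover $\mathsf{occ}=0$, $\mathsf{occ}=n^{1-o(1)}$, or indexes that support only short edits. We do not consider packed patterns, and we report no experiments.

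**Organization.** Sections 2 and 3 give the preliminaries and the anchors. Section 4 describes the index, Section 5 the locate algorithm, and Section 6 the updates. Section 7 proves Theorem 2. Three technical proofs are in Appendices B and C.

## 2 Preliminaries

**Basic notation.** The text is $T[0..n)$, padded infinitely on both sides with a fresh letter $\#$. Position $x$ is the boundary between $T[x-1]$ and $T[x]$. We write $\mathrm{lcp}$ for the length of the longest common prefix.

A *run* is a maximal interval $[s,e)$ on which $T$ has smallest period $p\le(e-s)/2$. We use two consequences of the periodicity lemma. Distinct runs with periods $p,p'$ overlap in fewer than $p+p'$ letters. A fragment of a run with at least $2p$ letters has smallest period $p$, and it reappears inside the run exactly at shifts by multiples of $p$.

**Model of computation.** We use a randomized word RAM with multiplication and word size $B$. As in [23], $B=\Theta(\log n)$ throughout the update sequence, and a letter fits in $O(1)$ words. Space is the number of words in use between operations. We analyze a fixed sequence of operations. Every answer is a function of the text alone, so the bounds also hold against an adversary who sees the answers.

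Let $\eta\le1/4$ be a positive constant that is small in terms of $\varepsilon$. We abbreviate
$$\lambda=(\log\log n)^2,\qquad h=\frac{\log n}{\log\log n},\qquad \varphi(r)=1+\frac{\log(2n/(r+1))}{\log\log n}.$$
For $0\le r\le n$, the function $(r+1)\varphi(r)$ is increasing and is $\Omega(h)$.

**Substring complexity.** Let $d_\ell$ be the number of distinct length-$\ell$ substrings of $T[0..n)$. Then $\delta=\max_\ell d_\ell/\ell$. We assume $\sigma\ge2$.

**Lemma 3.** *The following structures take linear space.*

- (a) *A hash table with $O(1)$ lookup time and $O(1)$ expected amortized update time* [9].
- (b) *An* integer search structure *on $O(B)$-bit keys, with predecessor search and updates in $O(\lambda)$ time* [3].
- (c) *An* LCP list*, which represents a sorted list of strings without storing their letters. In $O(1)$ time it returns the lcp of two members, deletes a member, or inserts a string whose neighbors and lcp values with them are given* [2, Theorem 1].
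- (d) *A* colored list*, in which every element has a color. It compares two elements, or steps to the next element of the same color, in $O(1)$ time. It finds the nearest element of a given color on either side of a given element in $O(\lambda)$ time. Insertion next to a given element and deletion take $O(\lambda)$ amortized time.*

Part (d) is the colored predecessor problem (see [19]); Appendix B.1 gives a proof.

## 3 Anchors

Let $t_k=32^k$ for $k\ge0$, and let $t_{-1}=0$. Fix $H=\Theta(\log n)$ so that $t_H\ge n+2$ at all times. The level-$k$ *window* at $x$ is $W_k(x)=T[x-t_k..x+t_k)$. The windows of each level receive distinct *priorities*, in a uniformly random order that is independent of the lower levels.

We define nested sets of *anchors*, starting with $A_0=\mathbb Z$. An anchor $x\in A_k$ is

- a *winner* if its window has the least priority, ties allowed, among the anchors of $A_k$ in $[x-t_k,x]$, or among those in $[x,x+t_k]$;
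- *repeating* if both $[x-t_k,x)$ and $(x,x+t_k]$ contain an anchor of $A_k$ with window $W_k(x)$.

The set $A_{k+1}$ consists of the winners that are not repeating. For $k\ge1$, the first and last anchors of $A_k$ are $-1$ and $n+1$.

**Lemma 4 (locality).** *Given the priorities, whether $x\in A_k$ depends only on $T[x-2t_{k-1}..x+2t_{k-1})$. In particular, it depends only on $W_k(x)$.*

*Proof.* Membership in $A_{k+1}$ depends on the level-$k$ anchors within distance $t_k$ and on their windows. By induction, these are determined by the text within distance $2t_k$. ∎

**Lemma 5 (density).** *For every fixed interval $X$, we have $\mathbb E|A_k\cap X|=O(1+|X|/t_k)$.*

*Proof.* We show by induction that $\mathbb E|A_{k+1}\cap X|\le64$ whenever $X$ has $t_k$ positions. Condition on the levels below $k$, and let $z=|A_k\cap X|$.

A non-repeating anchor has no equal window within distance $t_k$ on its left, or has none on its right. This gives two classes, and within a class the anchors in $X$ have distinct windows. The $i$-th anchor of a class, counted from the left, wins on its left side with probability at most $1/i$. The right side is symmetric. The conditional expectation is therefore at most $4\sum_{i\le z}1/i\le4\log_2(1+z)$.

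By induction $\mathbb Ez\le32\cdot64$. Jensen's inequality gives the bound $4\log_2 2049<64$. ∎

A *gap* of $A_k$ is a pair $(b,b')$ of consecutive anchors. For $k\ge1$, it is *long* if $b'-b>2t_{k-1}$.

**Lemma 6 (gaps).**

- (a) *A gap of $A_k$ of length greater than $t_k$ is also a gap of $A_{k+1}$.*
- (b) *For every long gap $(b,b')$ of $A_k$ there is a $j<k$ such that $(b,b')$ is a gap of $A_{j+1},\dots,A_k$ but not of $A_j$. There is a run $[s,e)$ with period $p\in(t_{j-1},t_j]$ such that*
$$s+t_j\le b<s+t_j+p,\qquad e-t_j-p<b'\le e-t_j.$$
*Moreover, $W_j(b)=W_j(b')=\omega$, where $\omega$ is the least-priority window among the level-$j$ anchors in $[s+t_j,e-t_j]$.*

*Proof.* See Appendix B.2. ∎

We say that the gap is *born* at level $j+1$. We call $\omega$ its *root*, and the positions congruent to $b$ modulo $p$ its *grid*. The two unbounded gaps in the padding count as long, with $j=0$ and $p=1$. Lemmas 4 and 6 give the following property.

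> **(R)** Any $3t_j$ consecutive letters of the run determine $p$, $j$, $\omega$ and the grid. Given these, $b$ is determined by $s$, and $b'$ is determined by $e$.

A bounded long gap is *registered* at the last level $\kappa$ on which it is long. By Lemma 6(a), this level satisfies $2t_{\kappa-1}<b'-b\le2t_\kappa$.

## 4 The Dynamic Index

### 4.1 Contexts and Keys

The *right context* of $x\in A_k$ is $R_k(x)=T[x..x+t_{k+1})$. The *left context* $L_k(x)$ is the reverse of $T[x-t_{k+1}..x)$. For $k\ge1$, the pair $(L_{k-1}(x),R_{k-1}(x))$ identifies the window $W_k(x)$. We describe right contexts only; left contexts are mirror images.

The *right key* of $x$ is a sequence of *tokens*. For $k=0$, the tokens are the 32 letters of $R_0(x)$. For $k\ge1$, set $y=x$ and repeat the following steps.

1. Emit the *piece* $R_{k-1}(y)$. Stop if $y+t_k\ge x+t_{k+1}$.
2. Let $J=[y+t_k/4,\,y+t_k/2]$. If $J$ meets $A_{k-1}$, set $y=\min(J\cap A_{k-1})$ and return to step 1.
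3. Otherwise $J$ lies in a long gap $(b,b')$ of $A_{k-1}$, with run $[s,e)$ and period $p$. If $e\ge x+t_{k+1}$, emit the *run token* $\infty$ and stop. If not, emit the run token $(\pm,e-x)$, whose sign is that of $T[e]-T[e-p]$, and set $y=b'$.

Pieces are ordered lexicographically. Among run tokens, negative ones come first by increasing $e-x$, then $\infty$, then positive ones by decreasing $e-x$.

**Lemma 7.** *A right key has $O(1)$ tokens, determines $R_k(x)$, and is determined by $T[x..x+2t_{k+1})$.*

*Suppose that level-$k$ anchors $x,x'$, possibly of two texts with the same priorities, have different right keys. Then the first differing tokens are of the same kind, and their order is the order of the suffixes at $x$ and $x'$. For pieces, the lcp of these suffixes is the common offset of the pieces plus their lcp. For run tokens, it is the least finite value $e-x$ in the two tokens.*

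*Proof.* The case $k=0$ is clear. Otherwise each round advances $y$ by at least $t_k/4$, and $y$ stays below $x+t_{k+1}$.

The piece just emitted determines $J\cap A_{k-1}$ by Lemma 4. In step 3 it determines the period and the grid by (R), since $j\le k-2$. The run token then determines $b'$. Hence the tokens emitted so far determine the kind and offset of the next token, as well as the text up to the end of the last piece.

This proves all claims except the one about run tokens. Two suffixes with equal earlier tokens and different run tokens follow the same periodic string up to the earlier run end. They differ there, in the direction given by the sign of that end. ∎

On each level, the distinct right contexts are kept sorted in an LCP list and in a colored list. We *attach* an object to a context by inserting a colored element between that context and the next. The distinct right keys are stored in a trie of constant depth. Its leaves are linked in order and point to their contexts.

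The *placement* of a string of length $t_{k+1}$ is the stored context equal to it, if there is one. Otherwise it consists of the two neighbors of the string in the list and its lcp with each.

**Lemma 8.** *Given the right key of an anchor in any text with the same priorities, and the placements of its pieces, the placement of its context can be found in $O(\lambda)$ time. If the key is stored, $O(1)$ time suffices. Keys and contexts can be inserted and deleted in $O(\lambda)$ expected amortized time.*

*Proof.* Trie edges are stored in a hash table. An edge labeled by a piece is also attached to that piece, with its parent node as color. Edges labeled by letters or run tokens are kept in an integer search structure.

Follow the key by hashing until a token is missing. One predecessor search among the children of the current node, followed by a constant-length walk, gives the two stored keys adjacent to ours. By Lemma 7, their contexts are the stored contexts closest to ours on the two sides.

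Lemma 7 also reduces the two lcp values, capped at $t_{k+1}$, to lcp values between pieces. These follow from the placements of the pieces and the LCP list of level $k-1$. A value of $t_{k+1}$ means that the context is already stored. Otherwise we have exactly the data needed to insert it. ∎

### 4.2 DAG Representation

The level-$k$ *record* of $x\in A_k$ is the pair of its keys. It determines the text within distance $t_{k+1}$ of $x$, and is determined by the text within distance $2t_{k+1}$. Each distinct record is stored once, in a hash table. It points to its contexts and to the priority of its window. Keys, contexts and priorities have reference counts.

For each adjacent long gap, a record stores the following *gap data*, with positions relative to $x$:

- the values $j$, $p$ and $\omega$, and a pointer to the level-$(j+1)$ record of $x$;
- the nearer end of the run and its sign;
- the length of the gap and the farther end of the run, if that length is at most $16t_k$.

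The contexts determine all of this. A gap $(b,b')$ registered at level $\kappa$ is assigned to the level-$\kappa$ record of $b$. The *gap list* holds these records, sorted by root and then by gap length, in a linked list with an integer search structure.

The records are the nodes of a DAG. Let $x\in A_k$ with $k<H$, and consider the nearest anchor of $A_{k+1}$, taking the left one on ties.

- If this anchor $b$ satisfies $|x-b|\le3t_{k+1}$, we add a *near edge* with offset $x-b$ from the level-$(k+1)$ record of $b$ to the level-$k$ record of $x$.
- Otherwise $x$ is *deep*. It lies in a gap $(b,b')$ of length greater than $6t_{k+1}$, born at level $k+1$. The level-$k$ records in $[b+2t_{k+1},b'-2t_{k+1}]$ repeat with period $p$. So the deep anchors of the gap in one residue class modulo $p$ share a record $V$ and form an arithmetic progression. We add one *deep edge* to $V$ from the record to which the gap is assigned. It stores the progression of offsets and counts as that many parallel edges.

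Deep anchors in the padding are omitted. They have level 0 and the all-$\#$ record, which also occurs near the text. A *source* node at position 0 has near edges to the records of $A_H$.

**Lemma 9.**

- (a) *The outgoing edges of a record are determined by the record.*
- (b) *The paths from the source to a record correspond bijectively to its non-omitted anchors. The position of the anchor is the sum of the offsets on the path.*
- (c) *The target of a deep edge has at least two incoming near edges.*
- (d) *For a fixed interval $X$, the deep edges of the records of the anchors in $A_\kappa\cap X$ have expected total number $O(1+|X|/t_\kappa)$. They can be constructed from the gap data within the same expected time.*

*Proof.* The near edges at $b\in A_{k+1}$ depend on the text within distance $7t_{k+1}$ of $b$. A gap registered at level $\kappa$ has length at most $2t_\kappa$. In both cases the relevant text lies within the contexts, which gives (a). Every non-omitted anchor on every level has exactly one parent, which gives (b).

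If a gap born at level $j+1$ has deep anchors, every level-$j$ anchor in $(b+2t_{j+1},b+3t_{j+1}]$ is a near child of $b$. This interval contains at least two periods, which gives (c). The deep edges can be read off one of these periods in the level-$(j+1)$ record of $b$.

For (d), such a gap has $j\le\kappa-2$. Its run therefore has period at most $t_{\kappa-2}$ and length between $2t_{\kappa-1}$ and $3t_\kappa$. The runs with these parameters depend only on $T$, and they overlap pairwise in fewer than $2t_{\kappa-2}$ letters. So $O(1+|X|/t_\kappa)$ of them start within distance $t_\kappa$ of $X$. For each of them, $p$ fixes $j$. The work is proportional to the number of level-$j$ anchors within distance $4t_{j+1}$ of $s$, which is $O(1)$ in expectation by Lemma 5. ∎

Let $g=\max\{1,\lfloor\eta\log_{32}B\rfloor\}$, and call the levels divisible by $g$ *milestones*. A record with exactly one incoming edge stores a *shortcut*, with its total offset. The shortcut leads to the nearest proper ancestor that is the source, lies on a milestone, or has at least two incoming edges. By Lemma 9(c), it follows at most $g$ edges, all of them near.

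### 4.3 Point Representation

Each level-$k$ record is a point whose coordinates are its left and right contexts.

**Lemma 10.** *Let $t=t_{k+1}$ and $u_k=\min\{t,\log n/\log t\}$. The points of level $k$ can be stored in linear space, with insertions and deletions in $u_k\log^{O(\eta)}n$ expected amortized time. A query specifies an interval of left contexts, the interval of all right contexts with some prefix $Q$, and $|Q|$. The $r$ points in this rectangle are reported in $O(t+(r+1)\varphi(r))$ time.*

*Proof.* See Appendix C. ∎

### 4.4 Space Complexity

**Lemma 11.** *The index occupies $O(\delta\log(2+\frac{n\log\sigma}{\delta\log n}))$ words in expectation.*

*Proof.* The space is $O(H)$ plus the number of records and edges. Fix a level $k$, let $\ell=2t_{k+1}$, and cut $\mathbb Z$ into blocks of length $\ell$. Mark a block if it contains an $x$ such that $T[x-\ell..x+\ell)$ is not all $\#$ and has no earlier occurrence.

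Each marked block gives $\ell$ strings of length $4\ell$ that contain this fragment and are therefore leftmost occurrences. We choose them to start in the block two places to the left, shifted by one position, so different blocks give different strings. The padded text has at most $4\ell\delta+8\ell+1$ substrings of length $4\ell$. Hence $O(\min\{\delta,1+n/t_k\})$ blocks are marked.

Every record other than the all-$\#$ record has an anchor in a marked block. The marking does not depend on the priorities. By Lemmas 5 and 9(d), each marked block contributes $O(1)$ records and edges in expectation.

If $\delta\le\sqrt n$, the total is $O(\delta\log n)$, which is within the claimed bound. Suppose $\delta>\sqrt n$. The levels with $(\sigma+1)^{4t_{k+1}}\le n^{1/4}$ have at most $n^{1/4}$ records each, with $O(\log n)$ edges per record. They contribute $O(\delta)$ in total. The other levels have $t_k=\Omega(\log_\sigma n)$, and summing $\min\{\delta,1+n/t_k\}$ over them gives the bound. ∎

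## 5 Locate Query Algorithm

Let $P[0..m)$ be the pattern, with $1\le m\le n$. Let $k$ be the largest level with $8t_{k-1}\le m$. Then $m<8t_k$ and $t_{k+1}=O(m)$.

### 5.1 Step (i): Parsing the Pattern

Pad $P$ with a fresh letter $\diamond$. For $i=0,\dots,k$, we compute the level-$i$ anchors of the padded pattern, their keys, and the placements of their contexts. On level 0, only $O(1)$ positions of the padding are needed.

A window inside $P$ receives its stored priority. A window containing $\diamond$ receives a fresh random priority; except for $\diamond\diamond$, each such window occurs once. We stop and report no occurrences in either of two cases:

- a window inside $P$ at a level-$i$ anchor has no stored priority;
- a key of a level-$i$ anchor in $[2t_{i+1},m-2t_{i+1}]$ is not stored.

This is correct by Lemmas 4 and 7, since an occurrence of $P$ would put that window or key in the index.

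We compute the placements twice, once with $\diamond$ below all other letters and once with $\diamond$ above them. For each level-$k$ anchor $a\in[0,m]$, this gives the interval of right contexts with prefix $P[a..m)$. It likewise gives the interval of left contexts that begin with the reverse of $P[0..a)$. We call their product the *rectangle of $a$*. A record lies in this rectangle if and only if $P$ occurs at $x-a$ for its anchors $x$.

Each level is computed from the previous one in linear expected time, by sliding-window minima and hashing. Run ends are found by constant-time lcp queries on $P$ and its reverse, after $O(m)$ expected preprocessing [11]. For the analysis, give missing windows fresh priorities. Lemma 5 then shows that there are $O(m)$ anchors in expectation.

Only the anchors outside $[2t_{i+1},m-2t_{i+1}]$ can need the $O(\lambda)$ case of Lemma 8, and there are $O(1)$ of them per level in expectation. So the step takes $O(m+\lambda\log m)=O(m+h)$ expected time.

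### 5.2 Step (ii): Choosing the Rectangles

Let $I=[2t_{k-1},m-2t_{k-1}]$. By Lemma 4, the pattern and each of its occurrences have the same level-$k$ anchors in $I$.

**Case 1: $I$ contains an anchor $a$.** For $k=0$ we take $a=0$. Every occurrence $q$ has $q+a\in A_k$, so we use the rectangle of $a$.

Otherwise $I$ lies in a long gap $(c,c')$ of the pattern, with parameters $j,p,\omega$. Since $I$ has length at least $4t_{k-1}$, property (R) applies. For every occurrence $q$, the interval $q+I$ lies in a long gap $(b,b')$ of $T$ with the same parameters and the same grid. Let $[s,e)$ be the run of that gap.

**Case 2: $P$ does not have period $p$.** Then the run of the pattern starts or ends strictly inside $P$. In the first case, (R) gives $b=q+c$ for every occurrence, and we take $a=c$. In the second case $b'=q+c'$, and we take $a=c'$. We use the rectangle of $a$.

**Case 3: $P$ has period $p$.** Now $t_j\le c<t_j+p$. The occurrences in the run are exactly the positions $q\equiv b-c\pmod p$ with $s\le q\le e-m$. The first of them lies in $[s,s+p)$, so $b-q\in\{c,c-p\}$.

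Let $P'$ be $P$ extended periodically to the left by $t_j+p-c$ letters. If $b-q=c-p$, then $P'$ occurs at $b-t_j$, because $s\le b-t_j$. We repeat Step (i) for $P'$ with the same $k$; the long gap of $P'$ starts at the anchor $t_j$. We use the rectangle of $c$ for $P$ and the rectangle of $t_j$ for $P'$. If the parsing of $P'$ stops early, the second rectangle is empty.

Whenever a run contains an occurrence, the level-$k$ record of its $b$ lies in one of the two rectangles. Conversely, an anchor of a record in either rectangle is a grid point in $[b,b')$, for a run that contains an occurrence. It must therefore equal $b$.

### 5.3 Step (iii): Range Reporting

We query the rectangles by Lemma 10. Distinct points in one rectangle yield distinct occurrences, so this takes $O(m+(\mathsf{occ}+1)\varphi(\mathsf{occ}))$ time.

The result is converted into *seeds*. A seed is a record with a nonempty arithmetic progression of offsets, and it yields those offsets from each of its anchors. In Cases 1 and 2, each reported record is a seed with the single offset $-a$.

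In Case 3 we take two kinds of seeds. The first kind are the distinct reported records whose right gap has length at most $16t_k$. The second kind are the records in the gap list with root $\omega$ and gap length greater than $16t_k$. Each gap of the second kind has length at least $m+p$, so its run contains an occurrence. For both kinds, the gap data give $s-b$ and $e-b$, and hence the progression of all occurrences in the run.

In every case, the seeds yield each occurrence exactly once.

### 5.4 Step (iv): Converting Seeds to Positions

**Lemma 12.** *The occurrences can be computed from the seeds, in increasing order, in $O((\mathsf{occ}+1)\varphi(\mathsf{occ}))$ expected time.*

*Proof.* Explore the DAG upward from the seeds, visiting each record once. Follow the shortcut of a record if it has one, and all its incoming edges otherwise. The paths from seeds to the source in the explored graph correspond to the anchors of the seeds. So there are at most $\mathsf{occ}$ such paths.

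Unfolding these paths gives a forest with at most $\mathsf{occ}$ leaves. Hence the explored records with several incoming edges have $O(\mathsf{occ})$ such edges in total. Every other explored record is a seed, is reached by one of those edges, or lies on a milestone.

A milestone level $i$ contains at most $\min\{\mathsf{occ},|A_i|\}$ explored records. There are $O(\varphi(\mathsf{occ}))$ milestones with $t_i\le n/(\mathsf{occ}+1)$. By Lemma 5, the remaining ones contribute $O(\mathsf{occ}+H/g)$ in expectation, and $H/g=O(h)$. The explored graph thus has the claimed expected size.

Reverse the explored graph. Contract each node that is not a seed and has exactly one outgoing edge, counting multiplicity, and add up the offsets. Every remaining record branches or produces output. Enumerating the paths from the source therefore takes $O(\mathsf{occ}+1)$ time.

To sort the output, distribute it into $\mathsf{occ}$ buckets of width $\lceil n/\mathsf{occ}\rceil$. A dynamic fusion tree [25] sorts a bucket of $z$ integers in $O(1+\log z/\log B)$ time per integer, which is $O(\varphi(\mathsf{occ}))$. ∎

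Summing the four steps proves Theorem 1(1).

## 6 Update Operations

**Lemma 13.** *Given an interval $X$, we can list, for all $k$, the level-$k$ anchors within distance $4t_{k+2}$ of $X$ and their records, in $O(|X|+\log n)$ expected time.*

*Proof.* Proceed from the source downward, following the edges of the listed anchors and clipping progressions to the required range. The parent of a required near anchor is within distance $4t_{k+2}+3t_{k+1}$ of $X$. The parent of a required deep anchor has a level $\kappa\ge k+2$ and is within distance $6t_\kappa$ of $X$. Both are listed. Omitted anchors have the all-$\#$ record. By Lemmas 5 and 9(d), level $k$ costs $O(1+|X|/t_k)$ in expectation. ∎

Level-0 records contain their letters, so this proves Theorem 1(2).

After any update, the new padded text $T'$ is a concatenation of $O(1)$ fragments of $T$ and one string of $m'$ new letters. Here $m'=0$ unless the update is an insertion. Let $C$ consist of the junctions between these parts and the positions of the new string.

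**Phase 1: creating records.** Apply Lemma 13 to the endpoints of the fragments in $T$, and sort the lists. For $k=0,\dots,H$, we compute the level-$k$ anchors of $T'$ within distance $4t_{k+2}$ of $C$, with their records.

At distance more than $2t_{k+1}$ from $C$, anchors and records are copied from the lists for $T$. For the remaining positions we do the following. This needs only the anchors of level $k-1$ within distance $4t_{k+1}$ of $C$, which are already known.

1. Select the anchors by the rule of Section 3.
2. Form their keys, reading run ends from the gap data of level $k-1$. Find or insert the keys and contexts by Lemma 8. Give each new window a uniformly random unused $O(B)$-bit priority.
3. Compute the gap data. The data for the nearer end of an older gap are inherited from level $k-1$. For a gap $(b,b')$ born at level $k$, the period $p$ is the distance from an end to the nearest level-$(k-1)$ anchor with the same window. Comparing $R_{k-1}(b')$ with $R_{k-1}(b'-p)$ gives $e-b'$ as their lcp and gives the sign. The end $s$ is symmetric. When needed, the farther end is read from the other end of the gap.
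4. Create each missing record, with its near edges, its deep edges, its entry in the gap list, and its point.

Finally, create the new source.

**Phase 2: retiring records.** Retire the old source and detach its edges from their targets. Repeatedly do the same to every record that has no incoming edge left. By Lemma 9, exactly the records of $T'$ remain.

**Phase 3: repairing shortcuts.** From each created or retired node, including the two sources, follow the near edges down for $g+1$ levels. Recompute the shortcut of every surviving record that is met, by walking up at most $g$ edges. Then delete the retired records in order of decreasing level, together with their points, gap-list entries, and unreferenced keys, contexts and priorities.

A shortcut can change only if a record on its path gains or loses an incoming near edge. Deep edges alone cannot change it, by Lemma 9(c). So Phase 3 reaches every affected record.

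**Correctness and running time.** Condition on all random choices below level $k$ over the whole history. The set of stored level-$k$ windows is then fixed at every time. Adding windows with random unused priorities and removing a fixed subset both preserve a uniformly random order. The assumption of Section 3 therefore holds for every version of the text.

By Lemma 5, level $k$ processes $O(1+m'/t_k)$ anchors in expectation. Excluding the points, Phase 1 takes $O((m'+\log n)\lambda)$ expected amortized time.

In Phase 3, the traversals from the created level-$k$ records correspond to disjoint sets of anchors. These have level at least $k-g-1$ and lie within distance $O(t_k)$ of $C$. Their expected number is $O(32^g(1+m'/t_k))$. Over all levels, this work costs $(m'+\log n)\log^{O(\eta)}n$.

The outgoing edges of a record never change. Retiring it, including its traversal in Phase 3, can therefore be charged to its creation.

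It remains to count the point updates. With $u_k$ as in Lemma 10,
$$\sum_{k\le H}u_k\le\sum_{k\le H}\frac{\log n}{k+1}=O(\log n\log\log n),\qquad\sum_{k\le H}\frac{u_k}{t_k}=O(\log\log n).$$
The second bound holds because every term is $O(1)$ and the terms with $t_k>\log n$ decrease geometrically. The points thus also cost $(m'+\log n)\log^{O(\eta)}n$.

For small enough $\eta$, this proves Theorem 1(3) and (4). The initial construction is the same procedure with $C=[0,n]$ and nothing to copy. Together with Lemma 11, this completes the proof of Theorem 1. ∎

## 7 Lower Bound

We prove Theorem 2. The text simulates $z$ partial-sums instances, and one locate query answers all of them at once.

**The instance.** Let $\Delta=\lfloor(n/(14z))^{1/3}\rfloor$, and let $s=\beta^D$ be the largest power of $\beta$ not exceeding $\Delta$. Then $\log\Delta=\Theta(\log n)$ and $D=\Omega(\log n/\log\beta)$.

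The text has $z$ blocks and is padded with zeros to length $n$. Each block contains the distinct nonzero letters $c_0,\dots,c_{s-1}$ in order. A stretch of $6s\Delta$ zeros precedes each of these letters, and one more ends the block.

To *assign* $u\in[1,\Delta]$ to index $i$ of a block, move $u$ zeros from the initial midpoint of its last stretch to the initial midpoint of the stretch before $c_i$. Each index will be assigned once, so no boundary shifts by more than $s\Delta$. These fixed positions thus stay well inside their stretches, and the arguments of a move do not depend on earlier values. Locating $c_i$ reveals, for every block, the sum of the values assigned to the indices up to $i$.

A *phase* has $s$ rounds. Round $\rho$ takes the index obtained by reversing the $D$ base-$\beta$ digits of $\rho$. It assigns an independent uniform value to this index in every block. After the last round, all moves are undone. Repeating the phase often enough exhausts any initial amortization credit. So there is a phase whose rounds make at most $3szt_u$ probes in expectation, and we fix it.

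**Information transfer.** Put a complete $\beta$-ary tree on the rounds. Consider a node whose children span $L$ rounds each. Its indices form an arithmetic progression with $\beta L$ terms and difference $s/(\beta L)$.

Let $I$ be the set of rounds of one of its last $\lfloor\beta/2\rfloor$ children. Let $J$ be the set of rounds of the earlier siblings, so $|J|\ge\beta L/2$. Let $X_I$ count the probes during $I$ to cells last written during $J$. Let $Y_I$ count such probes for one query, for a uniformly random $c_i$, run on a copy of the memory after a uniformly random round of $I$. We claim that
$$\mathbb EX_I+\beta L\cdot\mathbb EY_I=\Omega(\beta Lz).\tag{1}$$

Choose a uniform round $\rho\in I$ and a uniform offset $o\in[0,s/(\beta L))$. Consider the $\beta L$ queries with indices $o+is/(\beta L)$, each run separately after round $\rho$. A decoder is given $\rho$, $o$, the random bits of the structure, and all values assigned outside $J$.

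We send the address and content of each cell last written during $J$ that is probed by these queries or by the rounds of $I$ up to $\rho$. The expected number of such cells is at most the left side of (1).

The decoder can compute the memory before $J$. With the message, it can simulate those rounds of $I$ and all the queries. Differences of consecutive answers reveal the values of all but at most one round of $J$. These have entropy at least $(|J|-1)z\log\Delta=\Omega(\beta Lz\log n)$. Each cell takes $O(\log n)$ bits of the message, so (1) follows.

**Summation.** Multiply (1) by $1/(\beta s)$ and sum over all choices of $I$ on all $D$ levels. On each level, the chosen sets $I$ cover at least a third of the rounds, so the right side becomes $\Omega(zD)$.

A probe is counted for at most one $I$, namely at the lowest common ancestor of its round and the round of the last write. Hence $\sum_I\mathbb EX_I\le3szt_u$ and $\sum_I(|I|/s)\,\mathbb EY_I\le z\tau$. We obtain $3t_u/\beta+\tau=\Omega(D)$, as required.

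For the first consequence in Theorem 2, take $\beta=\lceil t_u\rceil+4$. For the second, take $\beta=\lceil\log^c n\rceil$ with a sufficiently small constant $c>0$. ∎

## A Comparison of Self-Indexes

All entries omit $O(\cdot)$, and several are expected or amortized. Here $r$ is the number of runs in the Burrows–Wheeler transform, and $L_{\max}$ is the length of the longest repeat.

| Index | Space (words) | Locate | Insert $m'$ letters |
|---|---|---|---|
| Static [15] | $\delta$-optimal | $m+(\mathsf{occ}+1)\log^\varepsilon n$ | unsupported |
| Persistent variant of [13] | uncompressed | $m+\log^2n+\mathsf{occ}\log n$ | $m'\log n+\log^2n$ |
| Dynamic r-index [22] | $r$ | $(m+\mathsf{occ})\log n$ | $(m'+L_{\max})\log n$ |
| Dynamic RR-index [23] | $\delta$-optimal | $m+\log m\log^2n+\mathsf{occ}\cdot h$ | $m'\log^2n+\log^3n$ |
| Theorem 1 | $\delta$-optimal | $m+(\mathsf{occ}+1)\varphi(\mathsf{occ})$ | $m'\log^\varepsilon n+\log^{1+\varepsilon}n$ |

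## B Omitted Proofs

### B.1 Proof of Lemma 3(d)

Keep the list in an order-maintenance structure [8], and link the elements of each color separately. Let $G=B^2$. Divide each color class into *groups* of consecutive elements, stored in balanced trees. A group has $\Theta(G)$ elements, or possibly fewer if it is the only group of its color.

Between consecutive groups, insert an extra element of their color, called a *fence*. Add colorless fences, including one at the front, so that each *segment* between consecutive fences has $O(G)$ elements. Store each segment in a balanced tree.

The fences carry increasing $O(B)$-bit labels, maintained with $O(\log n)$ amortized relabelings per insertion [5]. Colored fences are stored by color and label in an integer search structure.

A query climbs the tree of its segment to find the preceding fence. It searches for that label among the fences of the requested color, which identifies a group. It then searches this group. The answer is in the group or adjacent to it in the color class. This takes $O(\lambda)$ time, and insertions are located in the same way.

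Groups are split or merged, and segments are split, when their sizes leave the allowed range. A fence that is no longer needed becomes colorless. Each such event costs $O(G+\lambda\log n)$ amortized time and is paid for by $\Omega(G)$ updates. Rebuilding a list of $N$ elements after $N/2$ updates keeps the number of fences $O(1+N/G)$. ∎

### B.2 Proof of Lemma 6

For (a), each end of the gap has no other anchor within distance $t_k$ on one side. It is therefore a winner and is not repeating.

For (b), a long gap that is also a gap of the previous level is long there too. By induction, it suffices to consider a gap $(b,b')$ of $A_{j+1}$, of length greater than $2t_j$, that contains anchors of $A_j$. Let $x$ be one of least priority, and let $\omega=W_j(x)$. Let $x_1<\dots<x_r$ be the maximal chain through $x$ of anchors with window $\omega$ and consecutive distances at most $t_j$.

The anchor $x_r$ is not repeating. If $x_r<b'$, then $x_r\notin A_{j+1}$, so it is not a winner. It then has anchors of strictly smaller priority within distance $t_j$ on both sides. These lie outside $(b,b')$, giving $b'-b\le2t_j$, a contradiction. So $x_r\ge b'$, and symmetrically $x_1\le b$.

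Each distance in the chain is a period of $\omega$, so it is a multiple of the smallest period $p\le t_j$. Hence $[x_1-t_j,x_r+t_j)$ lies in a run $[s,e)$ with period $p$. The positions in $[s+t_j,e-t_j]$ with window $\omega$ are those congruent to $x$ modulo $p$, and all are anchors by Lemma 4. By maximality, $x_1$ and $x_r$ are the first and last of these positions.

Every anchor in $[s+t_j,e-t_j]$ has the same window as some anchor in $(b,b')$. So $\omega$ has the least priority in this range. An anchor in $[x_1,x_r]$ outside the chain is beaten on both sides by chain elements, and the inner chain elements are repeating. Thus $b=x_1$ and $b'=x_r$.

Finally, if $p\le t_{j-1}$, then $W_{j-1}(x-p)=W_{j-1}(x)=W_{j-1}(x+p)$. By Lemma 4, $x$ would be repeating at level $j-1$, contradicting $x\in A_j$. ∎

## C Proof of Lemma 10

We call the left context the $x$-coordinate and the right context the $y$-coordinate.

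### C.1 Decomposition into Parts

Let $\Lambda=\lceil B^\eta\rceil$ and $c=\lceil2/\eta\rceil$. Let $N_0$ be one more than the number of points at the last global rebuilding. Global rebuilding is repeated after $N_0/2$ updates.

The points are divided into parts $0,\dots,c$. Part $c$ is a *buffer* that receives all insertions. The other parts are *static*, except that they allow deletions. As soon as part $i\ge1$ accounts for more than $N_0/\Lambda^i$ insertions, its surviving points are merged into part $i-1$, which is rebuilt. Each update pays for rebuilding $O(\Lambda)$ points. The buffer holds at most $N_0/B^2$ points, so it may use $O(B^2)$ words per point.

Every surviving point is attached to its two contexts, colored by its part. This keeps each part sorted in both coordinates. In $O(\lambda)$ time it also gives the first and last surviving points of a part in any interval. A query is answered separately in each of the $O(1)$ parts.

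### C.2 Static Parts

Rank the $N$ points of the part in both coordinates. We use a tree with $O(N)$ nodes whose leaves are the points in $y$-order. For a node $v$, let $Z_v$ be the list of its points in $x$-order, and let $|v|$ be their number. Only the list at the top of the tree is stored explicitly.

Every other node $v$ has a *link* to a proper ancestor $v'$. It stores the increasing sequence of positions that its points have in $Z_{v'}$. The Elias–Fano code [10] takes $O(|v|(1+\log(|v'|/|v|)))$ bits plus $O(1)$ words, and gives constant-time access. Putting every $B$-th entry in an integer search structure adds predecessor search in $O(\lambda)$ time. We can thus map a point up a link in $O(1)$ time, and map a point or an $x$-interval down a link in $O(\lambda)$ time.

Each list has a bit vector marking its surviving points. We find the next set bit in $O(1)$ time as follows. Cut the vector into words, and let each zero word point to its maximal interval of zero words. When two intervals merge, relabel the smaller. For a vector of length $\nu$, this costs $O((\nu/B)\log\nu)=O(\nu)$ in total, which is charged to the construction.

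The lists are built from the top down. Construction per point, and deletion of a point, take $O(\lambda)$ time per tree level. All lookup tables have size $O(N)$ and are rebuilt with the part. The choice of tree depends on $t$.

**Case 1: $t\le\log n/(\log\log n)^3$.** Use the compacted trie of the right contexts, with a separate leaf for each point. It is built from the LCP list and has depth at most $t+1$. The *class* of $v$ is $\lfloor\log_B|v|\rfloor$. Link $v$ to its highest proper ancestor of the same class if there is one, and to its parent otherwise.

A link within a class costs $O(\log B)$ bits per point. The logarithms for the other links telescope along each path. Each point therefore costs $O(t\log B+\log N)=O(B)$ bits.

For a query, let $v$ be the lowest common ancestor of the first and last surviving points with prefix $Q$. The surviving points below $v$ are exactly those with prefix $Q$. Map the $x$-interval down to $Z_v$ in $O(t\lambda)=O(h)$ time, and list its $r$ surviving points. Each is identified by following $O(1+\log_B(N/|v|))$ links. Since $|v|\ge r$, this is $O(\varphi(r))$.

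**Case 2: $t>\log^{1+\eta}n$.** Let $F$ be a power of two with $F=\Theta(t^{\eta/4})$ and $F\ge2$, and let $D=\lceil\log_FN\rceil$. The nodes of depth $d$ are the aligned intervals of $F^{D-d}$ consecutive $y$-ranks. Links lead to parents. The logarithms telescope, so each point costs $O(B)$ bits. The depth is $O(\log n/\log t)$.

The $y$-interval is a union of $O(FD)$ nodes, which are children of nodes on two boundary paths. Mapping the $x$-interval to all of them takes $O(FD\lambda)=O(t)$ time, since $\log n<t^{1-\eta/2}$. We list the surviving points in each.

At most $2F^{D-d+1}$ points are found at depth $d$, and each is identified in $O(d+1)$ time. Split the sum at the first depth with $F^{D-d+1}\le r$; beyond it the terms decrease geometrically. The total is $O(r(1+\log_F(N/r)))$. This is $O(r\varphi(r))$, because $\log F=\Omega(\log\log n)$.

**Case 3: the remaining $t$.** Use the tree of Case 2 with $F=\max\{2,\lfloor\log^\eta N\rfloor\}$, so that $D=O(h)$. We spend only $O(1)$ time per boundary node, apart from the reported points.

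For each depth, concatenate the lists of its nodes, and write for every point the index of the child that contains it. This string over $F$ digits is stored in $O(N\log F)$ bits with constant-time rank queries [12]. Rank queries map the $x$-interval from a boundary node to the next.

Cut the string into blocks of $\Theta(\log N/\log F)$ digits, so that a block and its survival bits fit in $\frac12\log N$ bits. For each of the $O(F^2)$ ranges of digits, keep a bit vector marking the blocks that contain a surviving point with a digit in that range. These vectors take $O(N)$ bits per depth and support the next-set-bit operation above. A table handles searches inside a block.

We can now find, in $O(1)$ time, the next surviving point of a boundary node whose child lies within the $y$-interval. Construction and deletion cost an additional $O(F^2)$ per point and depth.

Identifying the points costs $O(r(1+\log_F(N/r)))$ as before. If $N>\sqrt n$, then $\log F=\Omega(\log\log n)$. If $N\le\sqrt n$, then $\varphi(r)=\Omega(h)=\Omega(D)$. In both cases the query takes $O(h+r\varphi(r))$ time.

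### C.3 The Buffer

**Case $t\le\log^{1+\eta}n$.** Each buffered point stores an identifier for each of the $t+1$ prefixes of its right context. Equal prefixes have equal identifiers. A new point copies the shared identifiers from the buffered $y$-neighbor with which it has the larger lcp, and creates the others. For each identifier, a copy of the point is attached to its left context with that identifier as color.

A query finds one buffered point with prefix $Q$ and reads its identifier for length $|Q|$. It then lists that color within the $x$-interval. This takes $O(\lambda+r)$ time. An update takes $O(t\lambda)$ time, and each point takes $O(t)=O(B^2)$ words.

**Case $t>\log^{1+\eta}n$.** Keep the points in $y$-order in a weight-balanced B-tree [4] with branching parameter $\Theta(F)$, where $F$ is as in Case 2. For each ancestor of a point, attach a copy of the point to its left context, colored by that ancestor. A deleted point loses its copies but keeps its leaf until the buffer is emptied. A new leaf is inserted beside that of a surviving $y$-neighbor, or at the end if there is none.

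A node of weight $w$ splits only after $\Omega(w)$ insertions below it, and the split recolors $O(w)$ copies. Updates therefore take $O(\lambda\log n/\log t)$ amortized time, and each point takes $O(\log n)$ words. A query lists the colors of $O(F\log n/\log t)$ nodes within the $x$-interval, in $O(t+r)$ time.

### C.4 Total Cost

In every case a query takes $O(t+(r+1)\varphi(r))$ time, and the space is linear. Including the factor $\Lambda$ for rebuilding, an update takes $t\log^{O(\eta)}n$ amortized time in Case 1 and $(\log n/\log t)\log^{O(\eta)}n$ in Case 2. In Case 3 it takes $\log^{1+O(\eta)}n$ amortized time, and there $u_k=\Omega(\log n/(\log\log n)^3)$. Each of these bounds is $u_k\log^{O(\eta)}n$. ∎
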